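# Verlinde Determinants and Vanishing Theorems in Higher Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the varieties of linear subspaces on an intersection of two quadrics, which include moduli spaces of orthogonal bundles of every even rank on a hyperelliptic curve. We obtain a determinantal Verlinde formula, its reflection symmetries, and sharp analogues of both Newstead–Ramanan conjectures.

## 1. Introduction

Let $X=X_{k,m}$ denote the variety of $k$-dimensional subspaces of $\mathbb C^N$, $N=2k+m$, on which the two forms
$$q_1=\sum_{i=1}^N y_i^2,\qquad q_2=\sum_{i=1}^N\omega_iy_i^2$$
vanish, the $\omega_i$ being distinct. It is smooth of dimension $d=k(m-1)$. If $N=2g+2$, the $\omega_i$ are the branch points of a hyperelliptic curve $\Sigma$ of genus $g$. Then $X_{g,2}$ is the Jacobian of $\Sigma$ [Re], and $X_{g-1,4}$ is the moduli space $\mathcal M_g$ of stable rank 2 bundles with fixed odd determinant [DR]. For larger even $m$, Ramanan and Bhosle interpreted $X$ as a moduli space of orthogonal bundles of rank $m$ on $\Sigma$ to which the involution lifts [Ra, B].

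The space $\mathcal M_g$ has four striking properties. Its Hilbert polynomial is a Verlinde sum [Sz]. Its Pontrjagin ring is generated by a class $\beta$ with $\beta^g=0$ [K, Th]. Its top $g-1$ Chern classes vanish [G]. Finally, Herrera and Salamon [HS] extended the Verlinde numbers by Adams operations to an array with unexpected reflection symmetries. They deduced that $\operatorname{ch}(T^*-g+1)e^\alpha$, where $2\alpha=c_1(\mathcal M_g)$, pairs to zero with every power of $\beta$, and they raised the possibility of analogues in higher rank. We establish all four properties for $X_{k,m}$ with $m$ even, and determine what happens for $m$ odd.

In §2 we transfer intersection pairings from $X$ to the much smaller complex Grassmannian $\Gamma=\mathrm{Gr}(k,k+n)$, where $n=\lfloor (m-1)/2\rfloor$. The ring generated by $\beta$ is thereby replaced by $H^*(\Gamma)$. In §3 the transfer yields a $k$-dimensional array of Euler characteristics with the symmetry of the hyperoctahedral group. It also supplies the direct proof of the vanishing theorem that is asked for at the end of [HS]. In §4 we show that the Verlinde numbers of $X$ are $n\times n$ determinants whose entries, for $m$ even, are the classical rank 2 Verlinde numbers of neighbouring genera.

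The main theorem is in §5. For $m=2l$, the Chern classes of $X$ vanish above degree $k(m-2)$, and the class in that degree is detected by a Stirling number:
$$\big\langle c_{k(m-2)}(X)\,c_k(Q),[X]\big\rangle=4^kS(k+l,l).$$
Here $Q$ is the dual of the tautological bundle. The proof is an induction on rank and genus together, and so uses the whole family even when applied to $\mathcal M_g$.

Our results concern this orthogonal family only. We prove nothing about moduli spaces of vector bundles of rank at least 3 with fixed determinant. Cohomology has rational coefficients throughout.

## 2. Tautological classes

We assume that $k,m\ge1$ and write
$$m=2n+\varepsilon,\qquad \varepsilon\in\{1,2\}.$$
Let $Q$ and $W$ be the bundles on $X$ whose fibres at $\Lambda$ are $\Lambda^*$ and $\Lambda^\perp/\Lambda$, the orthogonal being taken for $q_1$. Put $L=\det Q$ and $\alpha=c_1(L)$. In K-theory,
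$$Q+Q^*+W=N. \tag{1}$$
Let $T$ be the holomorphic tangent bundle, and let $\psi^p$ denote the Adams operations. The next lemma is due to Reid [Re], and the form given to $T$ is that of [HS] for $m=4$.

**Lemma 2.1.** *The section $(q_1,q_2)$ of $S^2Q\oplus S^2Q$ over $\mathrm{Gr}(k,N)$ is transverse to zero. Hence*
$$T=NQ-QQ^*-2S^2Q=QW-\psi^2Q,\qquad c_1(T)=(m-2)\alpha .$$

*Proof.* Let $\Omega=\operatorname{diag}(\omega_i)$. An element of $S^2\Lambda\oplus S^2\Lambda$ is a pair of symmetric maps $A_1,A_2\colon\Lambda^*\to\Lambda$. It annihilates the image of the derivative at $\Lambda$ exactly when $A_1+\Omega A_2=0$ as a map into $\mathbb C^N$.

In that case $\ker A_2\subseteq\ker A_1$, so symmetry gives $\operatorname{im}A_1\subseteq\operatorname{im}A_2$. Thus $\operatorname{im}A_2$ is an $\Omega$-invariant subspace of $\Lambda$. No eigenvector of $\Omega$ is isotropic for $q_1$, so $A_2=0$ and $A_1=0$.

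The formulae for $T$ follow from the normal sequence, (1), and $\psi^2=S^2-\bigwedge^2$. ∎

Let $A\subseteq H^*(X)$ be the subring generated by the Chern classes of $Q$. It contains those of $W$ and $T$, and relations in it can be detected numerically.

**Lemma 2.2.** *The intersection pairing is non-degenerate on $A$.*

*Proof.* Let $P$ be the projective space of pairs of quadratic forms, and $\mathcal X\subset\mathrm{Gr}(k,N)\times P$ the incidence variety. Since $\mathcal X$ is a projective bundle over the Grassmannian, the image of $H^*(\mathcal X)$ in $H^*(X)$ is $A$.

By Lemma 2.1, $\mathcal X\to P$ is smooth over a Zariski open set containing $[q_1,q_2]$. For a smooth projective family over a smooth base, Deligne proved two facts [D, 4.1.1 and 4.2.6]. The monodromy invariants in the cohomology of a fibre are the restrictions of classes on a smooth compactification of the total space, and the monodromy representation is semisimple.

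So $A$ is the space of invariants, and is orthogonal to the sum of the non-trivial irreducible summands. Poincaré duality completes the proof. ∎

Let $z_1,\dots,z_k$ be the Chern roots of $Q$, and let $\operatorname{Res}$ extract the coefficient of $(z_1\cdots z_k)^{-1}$. For a symmetric power series $f$ we have the standard formula [M]
$$\big\langle f,[\mathrm{Gr}(k,N)]\big\rangle=\frac1{k!}\operatorname{Res}\Big[f\prod_{i\ne j}(z_i-z_j)\prod_i z_i^{-N}\Big]. \tag{2}$$
Discard from $f$ every monomial in which some exponent has the parity of $m$. What remains can be written as
$$(z_1\cdots z_k)^{\varepsilon-1}f^\flat(z_1^2,\dots,z_k^2),$$
and this defines a symmetric series $f^\flat$. Let $u_1,\dots,u_k$ be the Chern roots of the dual tautological bundle on $\Gamma=\mathrm{Gr}(k,k+n)$.

**Theorem 2.1.** $\ \langle f(z),[X]\rangle=4^k\langle f^\flat(u),[\Gamma]\rangle$.

*Proof.* Inserting the Euler class $\prod_{i\le j}(z_i+z_j)^2$ in (2) gives
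$$\langle f,[X]\rangle=\frac{4^k}{k!}\operatorname{Res}\Big[f\prod_{i\neq j}(z_i^2-z_j^2)\prod_iz_i^{2-N}\Big]. \tag{3}$$
We need the exponent $N-3=2(k+n-1)+(\varepsilon-1)$ in each variable, so the discarded monomials contribute nothing. Put $u_i=z_i^2$ and apply (2) to $\Gamma$. ∎

Coefficient formulae like (3) are classical for varieties of linear subspaces [DMa]. What is special to two quadrics is that the Vandermonde and Euler factors combine into a function of the $z_i^2$.

Let $B\subseteq A$ be generated by the Chern classes of $W$. By (1), $c(W)=\prod(1-z_i^2)^{-1}$, so $B$ consists of the symmetric polynomials in the $z_i^2$.

**Theorem 2.2.** *The substitution $u_i\mapsto z_i^2$ is an isomorphism $H^*(\Gamma)\cong B$ that doubles degrees. The Pontrjagin ring of $X$ lies in $B$, and so vanishes above real degree $4kn$. It equals $B$ provided that $m-2k\neq4^j$ for $1\le j\le\min(k,n)$.*

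*Proof.* We have $(g(z^2)f)^\flat=g f^\flat$, and every symmetric polynomial is of the form $f^\flat$. By Lemma 2.2 and Theorem 2.1, $g(z^2)$ vanishes on $X$ if and only if $g(u)$ pairs to zero with all of $H^*(\Gamma)$. This proves the first statement.

By Lemma 2.1 and (1),
$$T+T^*=N(W-1)-W^2+\psi^2W.$$
The component of its Chern character in degree $4j$ is $(2k-m+4^j)\operatorname{ch}_{2j}(W)$ plus products of lower components of $\operatorname{ch}(W)$. The classes $\operatorname{ch}_{2j}(W)$ with $j\le\min(k,n)$ generate $B$, and the remaining statements follow. ∎

For $m=4$ we have $\Gamma=\mathbb{CP}^{g-1}$, and we recover $\beta^{g-1}\ne0=\beta^g$. The vanishing was conjectured in [N] and proved in [K, Th]. The corresponding bound for vector bundles of higher rank is due to Earl and Kirwan [EK].

## 3. Reflection symmetries

Put $x_i=e^{z_i}$. For $p=(p_1,\dots,p_k)\in(\mathbb Z+\frac m2)^k$, let $E(p)\in K(X)$ be the class corresponding to the symmetric Laurent polynomial
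$$(x_1\cdots x_k)^{1-m/2}\sum_{\sigma\in S_k}\prod_i x_i^{p_{\sigma(i)}} .$$
It is a polynomial in the classes $\psi^jQ$, $j\in\mathbb Z$. By the Riemann–Roch theorem,
$$V(p):=\chi(X,E(p))=\Big\langle \widehat A(X)\sum_\sigma\prod_i x_i^{p_{\sigma(i)}},\,[X]\Big\rangle. \tag{4}$$
When $m=4$, the class $E(p,q,\dots,q)$ is $(k-1)!\,\psi^{p-q}Q\otimes L^{q-1}$. The array studied in [HS] is therefore a plane section of (4).

Set $w=x+x^{-1}-2$ and, for $p\in\mathbb Z+\frac m2$,
$$F(w,p)=\begin{cases}(x^p-x^{-p})(x-x^{-1})/w,& m\text{ even},\\[2pt] (x^p+x^{-p})(x^{1/2}+x^{-1/2}),& m\text{ odd}.\end{cases} \tag{5}$$
This is a polynomial in $w$, with constant term $4p$ or $4$ respectively. The first case is the function introduced by Szenes [Sz].

**Theorem 3.1.**
$$V(p)=\Big\langle\sum_{\sigma\in S_k}\prod_iF(u_i,p_{\sigma(i)}),\,[\Gamma]\Big\rangle .$$
*In particular, $V$ is symmetric in the $p_i$, and for each $i$,*
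$$V(p_1,\dots,-p_i,\dots,p_k)=(-1)^{m-1}V(p_1,\dots,p_k). \tag{6}$$

Serre duality accounts only for the simultaneous change of all the signs. For $m=4$ and $p=(p,q,\dots,q)$, the theorem is equivalent to [HS, Theorem 3.1].

*Proof.* Let $s(z)=2\sinh(z/2)$ and $w_i=s(z_i)^2$. Then $s(z_i-z_j)s(z_i+z_j)=w_i-w_j$, and Lemma 2.1 gives
$$\widehat A(X)=\prod_i\Big(\frac{z_i}{s(z_i)}\Big)^{N}\Big(\frac{x_i-x_i^{-1}}{2z_i}\Big)^2\ \prod_{i\ne j}\frac{w_i-w_j}{z_i^2-z_j^2}. \tag{7}$$
Substituting in (3),
$$V(p)=\operatorname{Res}\Big[\prod_{i\ne j}(w_i-w_j)\prod_i\frac{x_i^{p_i}(x_i-x_i^{-1})^2}{s(z_i)^N}\Big].$$

Consider one variable $z$ at a time. The factors other than $x^p$ have parity $(-1)^m$ in $z$, and an even function has no residue. We may therefore replace $x^p$ by $\frac12(x^p-(-1)^mx^{-p})$.

Now $dw=(x-x^{-1})\,dz$ and $s(z)^N=w^{k+n}s(z)^\varepsilon$. Since $w$ vanishes to order two at $z=0$, the residue in $z$ of a form in $w$ is twice its residue in $w$. Hence
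$$V(p)=\operatorname{Res}_w\Big[\prod_{i\ne j}(w_i-w_j)\prod_i\frac{F(w_i,p_i)}{w_i^{k+n}}\Big].$$
Symmetrizing and applying (2) to $\Gamma$ gives the formula. Equation (6) follows from (5). ∎

Extending the terminology of [HS], we call a class $\delta\in H^*(X)$ *saturated* if $\langle\delta b,[X]\rangle=0$ for all $b\in B$. Put $\widetilde T=T^*-k$.

**Proposition 3.1.** *If $m$ is even, then $\operatorname{ch}(Q^*)e^\alpha$ and $\operatorname{ch}(\widetilde T)e^\alpha$ are saturated.*

*Proof.* By Theorem 2.1, $f$ is saturated whenever $f^\flat=0$. In each of the sums
$$\operatorname{ch}(Q^*)e^\alpha=\sum_i\prod_{j\ne i}x_j,\qquad \operatorname{ch}(\psi^2Q^*+k)e^\alpha=\sum_i(x_i+x_i^{-1})\prod_{j\ne i}x_j,$$
the $i$th term is even in $z_i$. So both sums are saturated. Finally, $\widetilde T=Q^*W-(\psi^2Q^*+k)$ and $\operatorname{ch}(W)\in B$. ∎

Herrera and Salamon recovered the intersection numbers of $\mathcal M_g$ from their symmetries. The following is a counterpart in every rank. We write $h_i$ for the complete symmetric polynomials.

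**Proposition 3.2.** *Let $\lambda$ be a linear form on symmetric power series that depends only on the component of degree $d$, and annihilates all multiples of $h_i(z_1^2,\dots,z_k^2)$ for $i>n$. Define $V_\lambda$ by (4) and (7), with $\lambda$ in place of evaluation on $[X]$. If $V_\lambda$ satisfies (6), then $\lambda$ is a multiple of evaluation on $[X]$.*

*Proof.* The function $V_\lambda$ is a polynomial in $p$. Its coefficient of $p^a$ is a non-zero multiple of $\lambda(\widehat A\sum_\sigma z^{\sigma a})$. By (6), this vanishes whenever some $a_i$ has the parity of $m$.

The series (7) is invertible and even in each variable. It follows that $\lambda$ itself annihilates these symmetrized monomials, so $\lambda(f)$ depends only on $f^\flat$.

The resulting form factors through the component of degree $kn$ of $\mathbb Q[u]^{S_k}/(h_i:i>n)=H^*(\Gamma)$. That component is one-dimensional. ∎

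## 4. Verlinde determinants

In this section $m\ge3$, so that $n\geq1$ and $X$ has ample anticanonical bundle $L^{m-2}$. Fix an integer $j\ge0$ and put $q=j+\frac m2-1$. Define $v_0=1$, $v_h=0$ for $h<0$, and
$$v_h=\dim H^0(X_{h,\,2+\varepsilon},\,L^{q-\varepsilon/2}),\qquad h\ge1 .$$
For $m$ even, $v_h$ is the classical Verlinde number $\dim H^0(\mathcal M_{h+1},L^{q-1})$.

**Theorem 4.1.**
$$\dim H^0(X,L^j)=F(0,q)^{-(n-1)k}\,\det\big(v_{k+a-b}\big)_{1\le a,b\le n}.$$

For the next statement, let $\theta_1<\theta_2<\cdots$ be the angles
$$\theta_i=\Big(i-1+\frac\varepsilon2\Big)\frac{\pi}{2q}$$
that lie in $(0,\frac\pi2]$. Put $\kappa_i=\frac12$ if $\theta_i=\frac\pi2$, and $\kappa_i=1$ otherwise.

**Corollary 4.1.** *With $C=2^nq^k$ for $m$ even and $C=q^{-n}$ for $m$ odd,*
$$\dim H^0(X,L^j)=\frac{C}{4^{(n-1)k}}\sum_{i_1<\dots<i_n}\ \prod_{a<b}\big(\sin^2\theta_{i_a}-\sin^2\theta_{i_b}\big)^2\ \prod_{a=1}^n\frac{(-1)^{i_a-a}\,\kappa_{i_a}}{(\sin\theta_{i_a})^{N-2\varepsilon}} .$$

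**Corollary 4.2.** *Write $t/\sin t=\sum b_ht^{2h}$, with $b_h=0$ for $h<0$. If $m$ is even, then*
$$\langle\alpha^d,[X]\rangle=4^k\,d!\,\det(b_{k+a-b})_{1\le a,b\le n}.$$

For $m=4$, Corollary 4.1 is the twisted Verlinde formula proved by Szenes [Sz], and Corollary 4.2 is the Bernoulli number formula of Thaddeus [Th]. Dimension formulae for twisted conformal blocks were found by Deshpande–Mukhopadhyay [DMu] and Hong–Kumar [HK]. In view of [Ra, B], one expects Corollary 4.1 to agree with a case of these. We neither use nor prove that comparison.

As an example, $X_{1,6}$ is an intersection of two quadrics in $\mathbb{CP}^7$. For $j=1$ we have $q=3$, $v_1=19$ and $v_2=265$, and Theorem 4.1 gives $(19^2-265)/12=8$.

*Proof of Theorem 4.1.* Write $F(w)=F(w,q)$. By Kodaira vanishing and Theorem 3.1,
$$\dim H^0(X,L^j)=\Big\langle\prod_iF(u_i),[\Gamma]\Big\rangle .$$
Let $y_1,\dots,y_n$ be the Chern roots of the dual of the universal quotient bundle on $\Gamma$. Together with the $u_i$ they are the roots of a trivial bundle, so
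$$\prod_iF(u_i)\prod_aF(y_a)=F(0)^{k+n}.$$
We now regard $\Gamma$ as $\mathrm{Gr}(n,k+n)$, whose dual tautological bundle has roots $-y_a$. By (2),
$$\dim H^0(X,L^j)=\frac{(-1)^{kn}F(0)^{k+n}}{n!}\operatorname{Res}\Big[\prod_{a\ne b}(y_a-y_b)\prod_a\frac1{y_a^{k+n}F(y_a)}\Big]. \tag{8}$$

Write $1/F(w)=\sum G_hw^h$. Expanding the two Vandermonde factors in (8) turns its right-hand side into
$$(-1)^{kn}F(0)^{k+n}\det(G_{k+a-b}). \tag{9}$$
The case $n=1$ shows that $v_h=(-1)^hF(0)^{h+1}G_h$ for $h\ge1$, and our conventions make this true for all $h$. Substituting in (9) gives the result. ∎

*Proof of Corollary 4.1.* The polynomial $F$ has degree $n+j$. Its roots are the numbers $-4\sin^2\theta_i$, and differentiating (5) gives
$$F'(-4\sin^2\theta_i)=\frac{(-1)^{i-1}q}{\varepsilon\,\kappa_i\sin^\varepsilon\theta_i}.$$
The function in brackets in (8) is $O(y_a^{-2})$ at infinity in each variable. Its residue at $y_a=0$ is therefore minus the sum of its residues at the roots of $F$.

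Apply this to every variable. Terms with a repeated root vanish, each set of $n$ distinct roots occurs $n!$ times, and collecting the constants gives the formula. ∎

*Proof of Corollary 4.2.* We have $(e^\alpha)^\flat=\prod_i\sinh\sqrt{u_i}/\sqrt{u_i}$. Apply Theorem 2.1, and repeat the calculation leading to (9) with $\sinh\sqrt w/\sqrt w$ in place of $F$. ∎

## 5. Chern relations

The virtual bundle $\widetilde T$ of Proposition 3.1 has rank $k(m-2)$. We now show that, for $m$ even, its Chern classes stop exactly at that rank. Let $S(a,b)$ denote the number of partitions of a set with $a$ elements into $b$ non-empty blocks.

**Theorem 5.1.** *Let $m=2l\ge2$. Then $c_i(X)=0$ for $i>k(m-2)$, and*
$$\big\langle c_{k(m-2)}(X)\,c_k(Q),[X]\big\rangle=4^kS(k+l,l)\ne0 .$$

For $m=4$ the vanishing is the Newstead–Ramanan conjecture, proved by Gieseker [G] and again by Zagier [Z]. Teleman and Woodward [TW] proved it for smooth compact moduli of principal bundles under a constant structure group. The bundles parametrized by $X$ carry a lift of the involution, and for $m>4$ they fall outside that setting.

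Our argument is suggested by Gieseker's degeneration. When two of the $\omega_i$ coincide, $X$ acquires singularities and an action of $\mathbb C^*$. The parameter $e$ below plays the part of the equivariant variable, but the proof uses only the residue theorem.

Define
$$I_{k,m}(f)=\Big\langle f\sum_ic_i(T)\,t^{d-i},\,[X_{k,m}]\Big\rangle ,$$
a polynomial in $t$. We let $X_{0,m}$ be a point, on which $W$ is trivial of rank $m$. For $k\ge1$, the proof of Lemma 2.1 shows that $X_{k,0}$ is empty, so $I_{k,0}=0$.

On $X_{k-1,m}$ we put
$$R(e)=\sum_ic_i(W)\,e^{m-i}=e^{N-2}\prod_{j=1}^{k-1}(e^2-z_j^2)^{-1}, \tag{10}$$
where the second equality comes from (1). Thus $R(e)$ is a polynomial in $e$ of parity $(-1)^m$, and $1/R(e)$ is a Laurent polynomial. Let $\operatorname{CT}$ denote the constant term of the expansion of a rational function at $e=\infty$.

**Lemma 5.1.** *For $k\ge1$, $m\ge2$ and any symmetric polynomial $f$,*
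$$I_{k,m}(f)=I_{k,m-2}(f')+2\,I_{k-1,m}(f''),$$
*where, writing $z=(z_1,\dots,z_{k-1})$ in the second line,*
$$f'=\operatorname{CT}\Big[f\prod_{i=1}^k\frac{(t+z_i)^2-e^2}{z_i^2-e^2}\Big]=f,$$
$$f''=\operatorname{CT}\Big[\frac{2e}{t+2e}\,\frac{R(t+e)}{R(e)}\,f(e,z)\Big]-(-1)^mf\big(-\tfrac t2,z\big).$$

*Proof.* Fix $t\ne0$ and $0<\eta<|t|/2$. Put $\rho(z)=(t+z)/z$ and
$$K_k=t^{-k}\prod_{i\ne j}\rho(z_i-z_j)^{-1}\prod_{i\le j}\rho(z_i+z_j)^{-2}.$$
This function is holomorphic on the polydisc $|z_i|\le\eta$. For $|e|<\eta$, define
$$J(e)=\frac1{k!}\oint_{|z_i|=\eta} f\,K_k\prod_i\rho(z_i)^{N-2}\rho(z_i-e)\rho(z_i+e)\,\frac{dz_i}{2\pi\sqrt{-1}} .$$
Then $J$ is holomorphic in $e$. By Lemma 2.1 and (2), $J(0)=I_{k,m}(f)$.

For $e\neq0$ we evaluate $J(e)$ by residues. Each variable has a pole at $0$ and simple poles at $\pm e$. Since $K_k$ vanishes wherever $z_i=\pm z_j$ with $i\ne j$, at most one variable can contribute a residue at $\pm e$.

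When all the residues are taken at $0$, the contribution is
$$\Psi(e)=I_{k,m-2}\Big(f\prod_i\rho(z_i-e)\rho(z_i+e)\Big).$$
This is a Laurent polynomial in $e$. The product is $1+O(e^{-2})$, so its constant term is $I_{k,m-2}(f)$.

Next take the residue at $z_k=e$. The one-variable factors in $z_k$ contribute $t\,\rho(e)^{N-2}\rho(2e)$, while
$$K_k\big|_{z_k=e}=\frac{K_{k-1}}{t\,\rho(2e)^2}\prod_{j<k}\frac{1}{\rho(e-z_j)\,\rho(z_j-e)\,\rho(z_j+e)^{2}} .$$
After cancellation, the integrand of $I_{k-1,m}(f(e,z))$ is multiplied by
$$\frac{\rho(e)^{N-2}}{\rho(2e)\prod_{j<k}\rho(e-z_j)\rho(e+z_j)} .$$
By (10), this factor equals $\dfrac{2e}{t+2e}\,\dfrac{R(t+e)}{R(e)}$ in the cohomology of $X_{k-1,m}$. The $k$ choices of the distinguished variable convert $1/k!$ into $1/(k-1)!$. Their total contribution is therefore
$$\Phi(e)=\frac{2e\,M(e)}{t+2e},\qquad M(e)=I_{k-1,m}\Big(f(e,z)\,\frac{R(t+e)}{R(e)}\Big),$$
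and $M$ is a Laurent polynomial in $e$. The residues at $-e$ contribute $\Phi(-e)$, so that
$$J(e)=\Psi(e)+\Phi(e)+\Phi(-e).$$

Thus $J$ extends to a rational function. It is regular at $0$, and its only possible finite poles are simple ones at $\pm t/2$. At each of these, $J(e)\,de/e$ has residue
$$M(-t/2)=(-1)^m\,I_{k-1,m}\big(f(-\tfrac t2,z)\big),$$
because $R(t/2)=(-1)^mR(-t/2)$. The residue theorem gives
$$J(0)=\operatorname{CT}J-2M(-t/2),$$
which is the asserted identity. ∎

*Proof of Theorem 5.1.* We claim that, for $m$ even, $I_{k,m}(f)$ is divisible by $t^k$ for every $f$. This is clear if $k=0$ or $m=0$, and we use induction on $k+m$.

The class $f''$ is a polynomial in $t$ with coefficients in the ring $A$ of $X_{k-1,m}$. Its value at $t=0$ is $f(0,z)-f(0,z)=0$. Hence $I_{k-1,m}(f'')$ is divisible by $t\cdot t^{k-1}$. The term $I_{k,m-2}(f)$ is also divisible by $t^k$, and Lemma 5.1 proves the claim.

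It follows that $c_i(X)$ pairs to zero with $A$ whenever $i>d-k=k(m-2)$. Since $c_i(X)\in A$, it vanishes by Lemma 2.2.

Now take $f=z_1\cdots z_k=c_k(Q)$, so that $f(e,z)=e\,c_{k-1}(Q)$. We have
$$\frac{2e}{t+2e}\,\frac{R(t+e)}{R(e)}=1+\Big(m-\frac12\Big)\frac te+O(e^{-2}),$$
and so $f''=mt\,c_{k-1}(Q)$. By degree, $I_{k,2l}(c_k(Q))=(4t)^ka(k,l)$ for some number $a(k,l)$. Lemma 5.1 becomes
$$a(k,l)=a(k,l-1)+l\,a(k-1,l),$$
with $a(0,l)=1$, and $a(k,0)=0$ for $k\geq 1$. These are the recurrence and the initial values of $S(k+l,l)$. ∎

The parity hypothesis cannot be removed. For $m$ odd and $f=1$, Lemma 5.1 has $f''=2$, so the Euler numbers satisfy
$$\chi_{\rm top}(X_{k,m})=\chi_{\rm top}(X_{k,m-2})+4\chi_{\rm top}(X_{k-1,m}).$$
By Theorem 2.1, $X_{k,1}$ consists of $4^k$ points. Hence $\chi_{\rm top}(X_{k,2n+1})=4^k\binom{k+n}{k}$, and the top Chern class is non-zero. The individual Betti numbers have been computed by Chen, Vilonen and Xue [CVX].

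## References

[B] U. Bhosle, Moduli of orthogonal and spin bundles over hyperelliptic curves, *Compositio Math.* 51 (1984).

[CVX] T.-H. Chen, K. Vilonen, T. Xue, On the cohomology of Fano varieties and the Springer correspondence, *Adv. Math.* 318 (2017).

[D] P. Deligne, Théorie de Hodge II, *Publ. Math. IHÉS* 40 (1971).

[DMa] O. Debarre, L. Manivel, Sur la variété des espaces linéaires contenus dans une intersection complète, *Math. Ann.* 312 (1998).

[DMu] T. Deshpande, S. Mukhopadhyay, Crossed modular categories and the Verlinde formula for twisted conformal blocks, *Cambridge J. Math.* 11 (2023).

[DR] U. Desale, S. Ramanan, Classification of vector bundles of rank 2 on hyperelliptic curves, *Invent. Math.* 38 (1976).

[EK] R. Earl, F. Kirwan, The Pontryagin rings of moduli spaces of arbitrary rank holomorphic bundles over a Riemann surface, *J. London Math. Soc.* 60 (1999).

[G] D. Gieseker, A degeneration of the moduli space of stable bundles, *J. Differential Geom.* 19 (1984).

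[HK] J. Hong, S. Kumar, Twisted conformal blocks and their dimension, *Math. Z.* (2024).

[HS] R. Herrera, S. Salamon, Intersection numbers on moduli spaces and symmetries of a Verlinde formula, *Comm. Math. Phys.* 188 (1997).

[K] F. Kirwan, The cohomology rings of moduli spaces of bundles over Riemann surfaces, *J. Amer. Math. Soc.* 5 (1992).

[M] S. Martin, Symplectic quotients by a nonabelian group and by its maximal torus, arXiv:math/0001002.

[N] P. Newstead, Characteristic classes of stable bundles of rank 2 over an algebraic curve, *Trans. Amer. Math. Soc.* 169 (1972).

[Ra] S. Ramanan, Orthogonal and spin bundles over hyperelliptic curves, *Proc. Indian Acad. Sci. Math. Sci.* 90 (1981).

[Re] M. Reid, *The complete intersection of two or more quadrics*, thesis, Cambridge, 1972.

[Sz] A. Szenes, Hilbert polynomials of moduli spaces of rank 2 vector bundles I, *Topology* 32 (1993).

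[Th] M. Thaddeus, Conformal field theory and the cohomology of the moduli space of stable bundles, *J. Differential Geom.* 35 (1992).

[TW] C. Teleman, C. Woodward, The index formula for the moduli of $G$-bundles on a curve, *Ann. of Math.* 170 (2009).

[Z] D. Zagier, On the cohomology of moduli spaces of rank two vector bundles over curves, in *The Moduli Space of Curves*, Progr. Math. 129, Birkhäuser, 1995.
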